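\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{chunk}[thm]{}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\CI}{CI-dim}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ht}{ht}
\newcommand{\tExt}{\widehat{\Ext}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

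\begin{document}

\title[Torsion in tensor products]{Torsion in tensor products of modules\\ of complexity at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Celikbas proved a vanishing theorem for Tor, and with it the conjecture of Huneke and Wiegand, for modules of finite complete intersection dimension and complexity at most one. We extend the vanishing theorem to all local rings, remove the depth condition on one module, and weaken the condition on the tensor product.

We then treat complexity two, where the vanishing theorem is false. We show that the length of the torsion submodule of $M\otimes_RM^*$ is at least $\sum(\deg V_i-1)$, where the $V_i$ are the curves in the support variety of $M$. Consequently the conjecture holds in complexity two, for modules of any rank, unless the support variety is a union of lines. We settle the remaining case for two-generated ideals, but not in general.
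\end{abstract}

\maketitle

\section{Introduction}

In this paper $(R,\fm,k)$ is a commutative Noetherian local ring, modules are finitely generated, and $M^*=\Hom_R(M,R)$. Our starting point is the following conjecture.

\begin{conjecture}[Huneke and Wiegand \cite{HW}]\label{HWC}
Let $R$ be one-dimensional and let $M$ be a torsion-free module with rank. If $M$ is not free, then $M\otimes_RM^*$ has torsion.
\end{conjecture}

Huneke and Wiegand proved this for hypersurfaces. Celikbas \cite[4.10]{Ce} proved it for modules of finite complete intersection dimension and complexity at most one. Later work deals with periodic modules of small period \cite{CLMS,DD,CCMT}.

In 2026, Pham \cite{Ph} and Christensen, Gerko and Iyengar \cite{CGI} found counterexamples. These are two-generated ideals of Gorenstein domains. The paper \cite{CGI} also proves the conjecture for ideals of equicharacteristic Gorenstein domains of embedding dimension three, and records that the case of complete intersections is open. So it is natural to ask how far the results of \cite{Ce} extend among modules of finite complete intersection dimension.

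The main theorem of \cite{Ce}, its Theorem 3.2, concerns a Cohen--Macaulay ring of dimension $d\ge1$ and two modules of depth at least $d-1$ whose tensor product is maximal Cohen--Macaulay. Our first result contains it. The ring is now arbitrary, there is no depth condition on $M$, and the tensor product need only be torsion-free of depth at least two, or of depth at least one if Hochster's invariant $\theta$ vanishes.

\begin{thm}\label{A}
Let $M$ and $N$ be nonzero modules over a local ring $R$. Assume:
\begin{enumerate}[\rm(i)]
\item $\CI_R(N)\le1$ and $\cx_R(N)\le1$.
\item $\Tor_i^R(M,N)$ has finite length for all $i\gg0$.
\item Either $\depth(M\otimes_RN)\ge2$, or $\depth(M\otimes_RN)\ge1$ and $\theta^R(M,N)=0$.
\end{enumerate}
If $M\otimes_RN$ is torsion-free, then $\Tor_i^R(M,N)=0$ for all $i\ge1$.
\end{thm}

Corollary \ref{second} removes (ii) and the condition on $\theta$ when $M$ has rank. For related results under lower bounds on $\depth(M)+\depth(N)$, see \cite{CST,ACS}.

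In complexity two the corresponding statement is false, even when both modules have rank and $R$ is a one-dimensional complete intersection; see Example \ref{fail}. Hence Conjecture \ref{HWC} needs a different argument there. Our main result uses the projective support variety $V(M)$, which has dimension $\cx_R(M)-1$; see \ref{ops}.

\begin{thm}\label{B}
Let $R=Q/(f_1,\dots,f_c)$, where $Q$ is local and $f_1,\dots,f_c$ is a regular sequence. Let $M$ be an $R$-module which is free at each associated prime of $R$. Assume that $\pd_Q(M)<\infty$, $\depth(M)=\depth(R)$ and $\cx_R(M)=2$. Let $V_1,\dots,V_s$ be the one-dimensional irreducible components of $V(M)$. Then:
\begin{enumerate}[\rm(i)]
\item The torsion submodule of $M\otimes_RM^*$ has length at least $\sum_{i=1}^s(\deg V_i-1)$.
\item $\Tor_{2i}^R(M,M^*)\ne0$ for all $i\ge1$.
\end{enumerate}
\end{thm}

Here $Q$ need not be regular, $R$ may have any dimension, and $M$ need not have rank. In dimension one we obtain the following.

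\begin{cor}\label{C}
Let $R=Q/(f_1,\dots,f_c)$ as above be Cohen--Macaulay of dimension one. Let $M$ be a non-free torsion-free module with rank such that $\pd_Q(M)<\infty$ and $\cx_R(M)\le2$. Then $\Omega^{2i}M\otimes_RM^*$ has torsion for every $i\ge1$. Moreover, $M\otimes_RM^*$ has torsion in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $V(M)$ is not a union of lines.
\item $R$ is complete, $k$ is algebraically closed, $M$ is indecomposable, and $V(M)$ is not a line.
\item $M$ is a two-generated ideal.
\end{enumerate}
\end{cor}

Every module of finite complete intersection dimension reaches this setting after a flat local base change with Artinian closed fibre; see \cite[2.8]{Ce}. In complexity one $V(M)$ is finite and nonempty, so (a) recovers Conjecture \ref{HWC} in the case treated in \cite{Ce}. Over a complete intersection of codimension $c$ which is complete with algebraically closed residue field, every curve in $\mathbb P^{c-1}$ is the variety of a maximal Cohen--Macaulay module \cite{Be}. Thus (a) gives cases of complexity two over every such one-dimensional domain with $c\ge3$.

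One would like Conjecture \ref{HWC} for all modules of finite complete intersection dimension. We have neither proved nor disproved this. In complexity two, the case left open is the one where $V(M)$ is a union of lines. Example \ref{line} shows that an argument for that case must use the rank of $M$.

Section 2 collects preliminaries. Section 3 proves Theorems \ref{A} and \ref{B}, Section 4 contains the corollaries, and the appendix gives the two examples.

\section{Preliminaries}

\begin{chunk}\label{CI}\textbf{Complete intersection dimension.}
Let $N\neq0$ and $\CI_R(N)<\infty$. We use the following facts.
\begin{enumerate}[\rm(i)]
\item $\CI_R(N)=\depth(R)-\depth(N)$, and this number does not increase under localization. If it is zero, then $N$ is totally reflexive \cite[1.4, 1.6]{AGP}.
\item If $\Tor_i^R(M,N)=0$ for $i\gg0$, then $\Tor_i^R(M,N)=0$ for all $i>\CI_R(N)$ \cite[4.9]{AB}.
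\item If $\Tor_i^R(M,N)=0$ for all $i\ge1$, then the depth formula holds \cite[2.5]{AY}:
\[\depth(M)+\depth(N)=\depth(R)+\depth(M\otimes_RN).\]
\item If $\CI_R(N)=0$ and $\cx_R(N)\le1$, then $N$ and $\Omega^2N$ are isomorphic up to free summands \cite[7.3]{AGP}.
\item There is an exact sequence $0\to N\to X\to Y\to0$ with $Y$ totally reflexive and $\pd_R(X)=\CI_R(N)$ \cite[2.17]{CFH}. Since $\pd_R(X)<\infty$, the module $Y$ has finite complete intersection dimension and the same complexity as $N$.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{theta}\textbf{The theta invariant.}
Suppose that $\CI_R(N)<\infty$, that $\cx_R(N)\le1$, and that $\Tor_i^R(M,N)$ has finite length for $i\gg0$. Set
\[\theta^R(M,N)=\len\Tor^R_{2n+2}(M,N)-\len\Tor^R_{2n+1}(M,N)\qquad(n\gg0).\]
This is additive in $M$ wherever it is defined, and it vanishes if $M$ has finite length; see \cite[2.7, 2.8 and the proof of 3.2]{Ce}.
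\end{chunk}

\begin{chunk}\label{tate}\textbf{Tate cohomology.}
Let $M$ be totally reflexive, with complete resolution $T$, so that $M=\coker(T_1\to T_0)$. Then $\tExt^n_R(M,N)=H^n\Hom_R(T,N)$ for $n\in\mathbb Z$. It equals $\Ext^n_R(M,N)$ for $n\ge1$. The complex $\cdots\to T_{-2}^*\to T_{-1}^*$ resolves $M^*$, so
\begin{align*}
\tExt^{-1}_R(M,M)&=\ker\big(M\otimes_RM^*\to\End_R(M)\big),\\
\tExt^{-i-1}_R(M,M)&=\Tor^R_i(M,M^*)\qquad(i\ge1).
\end{align*}
If $M$ is free at each associated prime of $R$, the kernel in the first line is the torsion submodule of $M\otimes_RM^*$, because $\End_R(M)$ is torsion-free.
\end{chunk}

\begin{chunk}\label{ops}\textbf{Operators and varieties.}
Let $R=Q/(f_1,\dots,f_c)$ as in Theorem \ref{B}. Adjoining a variable to both $Q$ and the sequence, we may assume $c\ge2$.

Each complex of free $R$-modules carries Eisenbud's operators $\chi_1,\dots,\chi_c$ of cohomological degree two. They commute up to homotopy with all chain maps \cite[\S1]{Ei}. In particular they are central in the algebra $\tExt^*_R(M,M)$ when $M$ is totally reflexive. If $\pd_Q(M)<\infty$, then $\Ext^*_R(M,N)$ is finitely generated over $R[\chi]=R[\chi_1,\dots,\chi_c]$ for every $N$. For $N=k$ the converse holds as well \cite[4.2]{AGP}.

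Assume $\pd_Q(M)<\infty$. The \emph{support variety} $V(M)\subseteq\mathbb P^{c-1}_{\bar k}$ is the zero set of the annihilator of $\Ext^*_R(M,M)\otimes_Rk$ in $k[\chi]$. It is also the zero set of the annihilator of $\Ext^*_R(M,k)$, and it has dimension $\cx_R(M)-1$ \cite[\S\S2, 4]{AB}.

There is a flat extension of $Q$ which is complete, has residue field $\bar k$, and has maximal ideal extended from $Q$. Passing to it preserves lengths, depths, Betti numbers and $V(M)$, and commutes with Tate cohomology.

If $k=\bar k$ and $\cx_R(M)\le2$, then after a linear change of the $f_j$ we may assume
\begin{equation}\label{adm}
V(M)\cap\{\chi_1=\chi_2=0\}=\emptyset .
\end{equation}
This says that $\Ext^*_R(M,k)$ is finitely generated over $k[\chi_1,\chi_2]$.
\end{chunk}

\section{Proofs of the main results}

\subsection*{Complexity one}
The next lemma refines the argument of \cite[3.2]{Ce}.

\begin{lem}\label{one}
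Let $N\neq0$ satisfy $\CI_R(N)\le1$ and $\cx_R(N)\le1$. Suppose that $\Tor_i^R(M,N)$ has finite length for all $i\ge1$, that $\theta^R(M,N)=0$, and that $\depth(M\otimes_RN)\ge1$. Then $\Tor_i^R(M,N)=0$ for all $i\ge1$.
\end{lem}

\begin{proof}
Set $W=H^0_\fm(M)$ and $U=M/W$. Then $U\otimes N\cong M\otimes N$, the modules $\Tor_i(U,N)$ with $i\geq 1$ have finite length, and $\theta(U,N)=0$.

Take $0\to N\to X\to Y\to0$ as in \ref{CI}(v). Since $\pd X\le1$, we get $\Tor_{i+1}(U,Y)\cong\Tor_i(U,N)$ for $i\ge2$, and an exact sequence
\[0\to\Tor_2(U,Y)\to\Tor_1(U,N)\to\Tor_1(U,X)\to\Tor_1(U,Y)\to U\otimes N.\]
By \ref{CI}(iv), $\Tor_i(U,Y)\cong\Tor_{i+2}(U,Y)$ for $i\ge1$. So $\Tor_1(U,Y)$ has finite length, and hence so does $\Tor_1(U,X)$. The latter module embeds in a direct sum of copies of $U$, so it is zero. Therefore $\Tor_1(U,Y)$ embeds in $U\otimes N$, and it is zero too.

Now $\theta(U,N)=0$ and periodicity give $\Tor_i(U,Y)=0$ for all $i\ge1$. Hence $\Tor_i(U,N)=0$ for all $i\ge1$. It follows that $W\otimes N$ embeds in $M\otimes N$. So $W\otimes N=0$, and $W=0$.
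\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We first show that $\Tor_i(M,N)$ has finite length for all $i\ge1$. If not, choose $\fp\ne\fm$ minimal in the union of the supports of these modules. By (ii), $\Tor_i(M,N)_\fp=0$ for $i\gg0$.

If $\fp\notin\Ass(M\otimes N)$, then Lemma \ref{one} applies over $R_\fp$ and gives a contradiction. If $\fp\in\Ass(M\otimes N)$, then $\fp\subseteq\fq$ for some $\fq\in\Ass(R)$, because $M\otimes N$ is torsion-free. Hence $\CI_{R_\fp}(N_\fp)\le\CI_{R_\fq}(N_\fq)=0$, and \ref{CI}(ii) gives a contradiction.

If $\theta(M,N)=0$, Lemma \ref{one} now finishes the proof. So suppose $\depth(M\otimes N)\ge2$. Set $W=H^0_\fm(M)$ and $U=M/W$. Choose $x\in\fm$ regular on both $U$ and $U\otimes N\cong M\otimes N$.

The long exact sequence of $0\to U\xrightarrow{x}U\to U/xU\to0$ shows that $\Tor_i(U/xU,N)$ has finite length for $i\ge1$, and that $\theta(U/xU,N)=0$. Also, $(U/xU)\otimes N$ has positive depth. By Lemma \ref{one}, $\Tor_i(U/xU,N)=0$ for $i\ge1$. By Nakayama's lemma, $\Tor_i(U,N)=0$ for $i\ge1$. As before, $W=0$.
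\end{proof}

\subsection*{Complexity two}
We now work in the setting of \ref{ops}. The next lemma takes the place of periodicity. Taking cones of cohomology operators is a standard device; see \cite{BJ}. The lemma can also be read as a regularity statement on $\mathbb P^1$ for the sheaves that Burke and Walker \cite{BW} use to compute Tate cohomology. We give a direct proof.

\begin{lem}\label{two}
Let $M$ be totally reflexive, and suppose that $\Ext^*_R(M,k)$ is finitely generated over $k[\chi_1,\chi_2]$. For a module $N$, set
\[E=\tExt^*_R(M,N),\quad A=E/\chi_1E,\quad B=(0:_E\chi_1),\quad G=E/(\chi_1,\chi_2)E.\]
Then $\chi_2$ is injective on $A$, and for every $n\in\mathbb Z$ there is an exact sequence
\[0\to G^{n+3}\to B^n\xrightarrow{\ \chi_2\ }B^{n+2}\to0.\]
In particular, $\len(E^n)\ge\sum_{j\ge0}\len(G^{n+3+2j})$.
\end{lem}

\begin{proof}
Let $T$ be a complete resolution of $M$. Let $K$ be the cone of $\chi_1\colon T[-2]\to T$, and put $D^n=H^n\Hom_R(K,N)$. The long exact sequence of the cone gives exact sequences
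\begin{equation}\label{ses}
0\to A^{n+1}\to D^n\to B^n\to0.
\end{equation}
They are compatible with $\chi_2$, since $\chi_2$ commutes up to homotopy with the maps $T\to K\to T[-1]$.

First take $N=k$. In positive degrees, $A$ and $B$ are finitely generated graded $k[\chi_2]$-modules. So $\chi_2$ acts bijectively on them, and hence on $D$, in all large degrees.

Let $C$ be the cone of $\chi_2\colon K[-2]\to K$. It is a totally acyclic complex of finite free modules, and we have just seen that $H^n\Hom_R(C,k)=0$ for $n\gg0$. The cokernels of its differentials are therefore totally reflexive and of finite projective dimension. So they are free, and $C$ is contractible.

Consequently $\chi_2\colon D^n\to D^{n+2}$ is bijective for every $N$ and every $n$. Apply the snake lemma to \eqref{ses}. It shows that $\chi_2$ is injective on $A$ and surjective on $B$, and that
\[\ker(B^n\xrightarrow{\chi_2} B^{n+2})\cong\coker(A^{n+1}\xrightarrow{\chi_2} A^{n+3})=G^{n+3}.\]
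The inequality follows because $B^n\subseteq E^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \ref{CI}(i), $M$ is totally reflexive. By \ref{ops}, we may assume that $k=\bar k$ and that \eqref{adm} holds. Use the notation of Lemma \ref{two} with $N=M$, so that $E$ is a graded algebra.

(i) By \ref{tate}, the length in question is $t=\len(E^{-1})$. We may assume it is finite. Lemma \ref{two} with $n=-1$ gives
\begin{equation}\label{gens}
\sum_{j\ge1}\len(G^{2j})\le t .
\end{equation}
Put
\[\mathcal E=\bigoplus_{j\ge0}E^{2j}/\fm E^{2j},\qquad \Lambda=\mathcal E^0,\qquad P=k[\chi_1,\chi_2].\]
Here $\Lambda$ is a finite-dimensional $k$-algebra. By \eqref{gens}, the $P$-module $\mathcal E$ is generated by $\Lambda$ and at most $t$ further elements.

Let $L$ be the fraction field of $P$. Let $\mathcal A$ be the quotient of the finite-dimensional $L$-algebra $\mathcal E\otimes_PL$ by its radical, and let $\mathcal B\subseteq\mathcal A$ be the image of $\Lambda\otimes_kL$. Then
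\begin{equation}\label{codim}
\dim_L(\mathcal A/\mathcal B)\le t.
\end{equation}
Write $\mathcal A=\prod_{\alpha=1}^r\mathcal A_\alpha$ with each $\mathcal A_\alpha$ simple. The centre of $\mathcal A$ is $Z=\prod_\alpha Z_\alpha$, where each $Z_\alpha$ is a finite field extension of $L$.

\smallskip
\emph{Claim: $\mathcal B\cap Z\subseteq L^r$.}
Since $k$ is algebraically closed, $\Lambda$ modulo its radical is a product of matrix algebras over $k$. Hence every simple $\mathcal B$-module has endomorphism ring $L$. Let $z=(z_\alpha)\in\mathcal B\cap Z$, and choose a simple $\mathcal B$-submodule of $\mathcal A_\alpha$. Then $z$ acts on it by some $\lambda\in L$. So the element $z_\alpha-\lambda$ of the field $Z_\alpha$ is a zero-divisor in $\mathcal A_\alpha$, and therefore $z_\alpha=\lambda$. This proves the claim.
\smallskip

The claim and \eqref{codim} give
\begin{equation}\label{centre}
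t\ge\dim_L Z-\dim_L(\mathcal B\cap Z)\ge\sum_{\alpha=1}^r\big([Z_\alpha:L]-1\big).
\end{equation}

Let $\Gamma$ be the image of $k[\chi_1,\dots,\chi_c]$ in $\mathcal E$. It is a central subalgebra, it is finite over $P$, and it defines $V(M)$. The reduced ring of $\Gamma\otimes_PL$ is $\prod_{i=1}^sL_i$, where $L_i$ is the function field of the affine cone over $V_i$. By \eqref{adm}, $(\chi_1:\chi_2)$ is a finite linear projection $V_i\to\mathbb P^1$, so $[L_i:L]=\deg V_i$.

The ring $\Gamma\otimes_PL$ embeds in $\mathcal E\otimes_PL$, whose radical is nilpotent. Hence $\prod_iL_i$ embeds in $Z$. So there are distinct indices $\alpha(1),\dots,\alpha(s)$ such that $L_i$ embeds in $Z_{\alpha(i)}$ over $L$. Now \eqref{centre} yields $t\ge\sum_i(\deg V_i-1)$.

(ii) We first show that $G^0\ne0$. Otherwise $1\in\chi_1E^{-2}+\chi_2E^{-2}$. Then the $E$-module $F=\tExt^*_R(M,k)$ satisfies $F=(\chi_1,\chi_2)F$. By Lemma \ref{two} with $N=k$, the operator $\chi_2$ is bijective on both $F/\chi_1F$ and $(0:_F\chi_1)$. Writing $b_n=\dim_kF^n$, we see that
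\[b_{n+2}-b_n=\dim_k(F/\chi_1F)^{n+2}-\dim_k(0:_F\chi_1)^n\]
depends only on the parity of $n$. Since $b_n\ge0$ for all $n\in\mathbb Z$, this difference is zero. So the Betti numbers of $M$ are bounded, which contradicts $\cx_R(M)=2$.

Thus $G^0\ne0$, and Lemma \ref{two} gives $E^{-2i-1}\ne0$ for all $i\ge1$. By \ref{tate}, this is (ii).
\end{proof}

\section{Some corollaries of the main results}

We begin with a form of Theorem \ref{A} that involves neither $\theta$ nor a finite length condition. It is an analogue of the second rigidity theorem of Huneke and Wiegand \cite[2.7]{HW}.

\begin{cor}\label{second}
Let $M$ and $N$ be nonzero modules over a local ring $R$. Assume that $M$ has rank, that $\CI_R(N)\le1$, and that $\cx_R(N)\le1$. If $\depth(M\otimes_RN)_\fp\ge\min\{2,\Ht\fp\}$ for every prime $\fp$, then $\Tor_i^R(M,N)=0$ for all $i\ge1$.
\end{cor}

\begin{proof}
Suppose not, and localize at a prime minimal in the union of the supports of these Tor modules. Then they all have finite length. Also, $M$ still has rank, and $M\otimes N$ is torsion-free.

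If $\dim R\ge2$, Theorem \ref{A} gives a contradiction. So $\dim R\le1$. As $M$ is not free, $\fm\notin\Ass(R)$. Hence $R$ is Cohen--Macaulay of dimension one, and $M$ has a free submodule of finite colength. Thus $\theta(M,N)=0$ by \ref{theta}, and Theorem \ref{A} gives a contradiction again.
\end{proof}

Theorem \ref{B}(i) does not detect isolated points of $V(M)$. For these we use a localized form of $\theta$.

\begin{prop}\label{point}
Let $R$ and $M$ be as in Corollary \ref{C}. If $V(M)$ has an isolated point, then $\tExt^n_R(M,M)\ne0$ for every odd $n\in\mathbb Z$.
\end{prop}

\begin{proof}
We may assume $k=\bar k$. Let $p$ be an isolated point. A general hyperplane through $p$ contains no curve of $V(M)$. So we may arrange that \eqref{adm} holds and that $\chi_1$ vanishes at $p$. Let $\mathfrak P\subset R[\chi]$ be the homogeneous prime which contains $\fm$ and defines $p$.

Since $M$ is free on the punctured spectrum, a power of $\fm$ kills $\Ext^{\geq1}_R(M,N)$ for every $N$. This module is finitely generated over $R[\chi]$, and the action factors through $\Ext^*_R(M,M)$. So it is supported in the cone over $V(M)$, and it has finite length after localization at $\mathfrak P$. Set
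\[h(N)=\len\Ext^{\mathrm{even}}_R(M,N)_{\mathfrak P}-\len\Ext^{\mathrm{odd}}_R(M,N)_{\mathfrak P}.\]
Localization at $\mathfrak P$ kills every graded module concentrated in finitely many degrees. So the long exact sequence of Ext shows that $h$ is additive, and $h(R)=0$.

For a non-zero-divisor $x\in\fm$ we get $\len(R/xR)\,h(k)=h(R/xR)=0$. Thus $h$ vanishes on all modules of finite length. As $M$ has a free submodule of finite colength, $h(M)=0$.

The identity of $M$ survives localization at $\mathfrak P$, because $p\in V(M)$. Since $h(M)=0$, it follows that $\Ext^{\mathrm{odd}}_R(M,M)_{\mathfrak P}\ne0$. The element $\chi_1\in\mathfrak P$ is nilpotent on this module. So, in the notation of Lemma \ref{two} with $N=M$, we have $B^n\ne0$ for arbitrarily large odd $n$. The surjections $B^n\to B^{n+2}$ then show that $B^n\ne0$ for all odd $n$.
\end{proof}

For two-generated ideals we can exclude lines as well. The proof specializes from a generic Pfaffian ideal. This is a familiar method in linkage theory; for its relation to rigid ideals see \cite{HIW}.

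\begin{prop}\label{ideal}
Let $R=S/(f,g)$, where $S$ is a complete Cohen--Macaulay local ring of dimension three and $f,g$ is a regular sequence. Let $I=(x,y)$ be an ideal of $R$, where $x$ is a non-zero-divisor and $\pd_S(I)<\infty$. If $I\otimes_RI^*$ is torsion-free, then $I$ is principal.
\end{prop}

\begin{proof}
Put $J=(x):y\cong I^*$. Since $I$ is totally reflexive, $(x):J=I$ and $J^*\cong I$. We may assume $J\ne R$.

The module $R/J\cong I/(x)$ has finite length and finite projective dimension over $S$. Moreover,
\[\Ext^3_S(R/J,S)\cong\Ext^1_R(R/J,R)\cong((x):J)/(x)=I/(x)\]
is cyclic. By the Buchsbaum--Eisenbud theorem \cite{BE}, the preimage of $J$ in $S$ is generated by the submaximal Pfaffians $p_i$ of an alternating matrix of odd size. Write $f=\sum a_ip_i$ and $g=\sum b_ip_i$.

Present $S$ as a quotient of a regular local ring. Adjoin variables for the entries of the matrix and for the $a_i$ and $b_i$, and localize. We obtain a regular local ring $\widetilde S$ mapping onto $S$, generic Pfaffians $\tilde p_i$, and elements $\tilde f=\sum\tilde a_i\tilde p_i$ and $\tilde g=\sum\tilde b_i\tilde p_i$. The ideal $\fq=(\tilde p_i)$ is perfect of height three \cite{BE} and prime \cite{KL}.

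Set $\widetilde R=\widetilde S/(\tilde f,\tilde g)$ and $\widetilde J=\fq\widetilde R$. Then $\widetilde J$ is maximal Cohen--Macaulay over the complete intersection $\widetilde R$. Since $f,g$ is $S$-regular, $R=\widetilde R\otimes^{\mathbf L}_{\widetilde S}S$. So $R$ has finite projective dimension over $\widetilde R$, and tensoring with $R$ preserves totally acyclic complexes. The Pfaffian resolution of $\widetilde S/\fq$ stays acyclic over $S$. These facts give $\widetilde J\otimes R\cong J$ and $\widetilde J^*\otimes R\cong J^*$.

Let $\tau$ be the image of the evaluation map $\widetilde J\otimes\widetilde J^*\to\widetilde R$, and put $W=\widetilde R/\tau$. Consider the maps
\[J\otimes_RJ^*\twoheadrightarrow\tau\otimes_{\widetilde R}R\to R.\]
Their composite is injective, since $J\otimes_RJ^*\cong I^*\otimes_RI$ is torsion-free. Hence
\[\Tor_1^{\widetilde S}(W,S)=\Tor_1^{\widetilde R}(W,R)=0.\]
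By rigidity of Tor over regular local rings \cite{Li}, all the higher Tor modules vanish too. If $W\ne0$, the depth formula gives $\pd_{\widetilde S}(W)\le\depth(S)=3$.

On the other hand, $\tilde f$ and $\tilde g$ are generic combinations of generators of $\fq$. So they are part of a regular system of parameters of $\widetilde S_\fq$, and $\widetilde R_\fq$ is a discrete valuation ring. Hence $W_\fq=0$. Since $\widetilde J\subseteq\tau$, the support of $W$ is a proper closed subset of the zero set of $\fq$. So $W$ has grade at least four over $\widetilde S$.

It follows that $W=0$. Then $\widetilde J$ is principal, and so are $J$ and $I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The module $M$ is totally reflexive and not free, so $V(M)\ne\emptyset$. For $i\ge1$, the module $\Tor_{2i}^R(M,M^*)$ is nonzero. This follows from Theorem \ref{B}(ii) in complexity two, and from Proposition \ref{point} in complexity one. It has finite length and embeds in $\Omega^{2i}M\otimes M^*$, which proves the first assertion.

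Now suppose that $M\otimes M^*$ is torsion-free, so that $\tExt^{-1}_R(M,M)=0$. By Proposition \ref{point}, $V(M)$ has no isolated point. By Theorem \ref{B}(i), each of its components has degree one. This proves (a).

In case (b), $\End_R(M)$ is local. So the algebra $\Lambda$ in the proof of Theorem \ref{B} is local with residue field $k$. As $t=0$, \eqref{codim} gives $\mathcal A=\mathcal B$. This algebra is semisimple and local with residue field $L$, so it equals $L$. Thus $s=1$, and $V(M)$ is a line.

In case (c), make the flat extension of \ref{ops} and arrange \eqref{adm}. Then $M$ has finite projective dimension over $S=Q/(f_3,\dots,f_c)$. Since $M$ has rank, one of its two generators can be chosen to be a non-zero-divisor. By Proposition \ref{ideal}, $M$ is free, a contradiction.
\end{proof}

\appendix
\section{Two examples in complexity two}

The first example shows that the bound in Theorem \ref{B}(i) is attained by a line.

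\begin{eg}\label{line}
Let $R=k[\![t,x,y]\!]/(x(x-t),y(y-t))$ and $M=R/(x,y)$. Then $R$ is reduced of dimension one. The Betti numbers of $M$ are $1,2,3,\dots$, so $V(M)=\mathbb P^1$. We have $M^*\cong(x-t)(y-t)R\cong M$. Hence $M\otimes_RM^*\cong k[\![t]\!]$ is torsion-free. The module $M$ does not have rank.
\end{eg}

The second example shows that the complexity bound in Corollary \ref{second}, and hence in the vanishing theorem of \cite{Ce}, cannot be raised. It is in the spirit of the finite length modules of \cite{DHM,He}.

\begin{eg}\label{fail}
Let $D=k[\![u_1,u_2,u_3]\!]$, with maximal ideal $\fn$. Let $\Phi_m(y_1,y_2,y_3)$ be the $m\times(m+2)$ matrix whose $j$th row has $y_1,y_2,y_3$ in columns $j,j+1,j+2$ and zeros elsewhere. It has rank $m$ at every nonzero point. So $\Phi=\Phi_6(u_1,u_2,u_3)$ has a cokernel killed by some power $\fn^e$. Put
\[\Psi=\Phi_4(u_1^e,u_2^e,u_3^e),\qquad P=\coker(\Psi\Phi\colon D^8\to D^4),\qquad P'=\im\Psi/\im\Psi\Phi .\]
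Then $P$ is nonzero of finite length, and $\fn^eP'=0$. The entries of $\Psi$ lie in $\fn^e$. So any four elements of $P'$ are the images of the generators $\epsilon_1,\dots,\epsilon_4$ of $P$ under a $D$-linear map $P\to P/P'\to P'$.

Write the $j$th column of $\Phi$ as $\sum_iu_iv_{ji}$, and let $z_{ji}\in P'$ be the class of $\Psi v_{ji}$. The eight cycles $(z_{j1},z_{j2},z_{j3})$ span the Koszul homology $H_1(u;P)=\Tor_1^D(k,P)$. Define endomorphisms $a_i$ and $b_i$ of $P$ by
\[a_i(\epsilon_j)=z_{ji},\qquad b_i(\epsilon_j)=z_{j+4,i}\qquad(1\le i\le3,\ 1\le j\le4).\]
They kill $P'$ and map into $P'$, so all products of two of them vanish. Also $\sum u_ia_i=\sum u_ib_i=0$. Thus $P$ is a module over the seven-dimensional complete intersection
\[R_0=k[\![u,a,b]\!]\Big/\Big(\sum u_ia_i,\ \sum u_ib_i\Big).\]
The relations on $u_1,u_2,u_3$ over $R_0$ are generated by the Koszul relations and the vectors $a$ and $b$. Hence
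\[\Tor_1^{R_0}(R_0/(u),P)=H_1(u;P)/(aP+bP)=0.\]

Choose $h_1,\dots,h_6$ in the annihilator of $P$ which form a regular sequence on both $R_0$ and $R_0/(u)=k[\![a,b]\!]$. Set $R=R_0/(h)$ and $I=(u)R$. Then $R$ is a one-dimensional complete intersection, $I$ is $\fm$-primary, and $\Tor_1^R(R/I,P)=0$. The ideal $I$ has finite projective dimension over $k[\![u,a,b]\!]/(h)$, so $\cx_R(I)\le2$.

Take a maximal Cohen--Macaulay approximation $0\to F\to M\to P\to0$. Here $F$ is free, so $M$ has rank. Moreover $\Tor_1^R(R/I,M)=0$. Thus $I\otimes_RM$ embeds in $M$ and is torsion-free.

Suppose that $\Tor_i^R(I,M)=0$ for all $i\ge1$. Then $\Tor_i^R(R/I,P)=0$ for all $i\ge1$. The depth formula, applied to these two modules of finite length, gives $0=1$. So $I$ and $M$ are not Tor-independent.
\end{eg}

\end{document}
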